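# A short proof of the Bailleul–Lefèvre non-embedding theorem for Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Lefèvre proved that the identity from the Hardy space $\mathcal H^2$ of Dirichlet series to the Bergman space $\mathcal A^p$ is compact for $p=2$ and unbounded for every $p>2$. We prove this in a few lines from the definitions, replacing powers of the zeta function by a product of binomials. Finite products also give the critical embedding exponent for an arbitrary Bergman weight, and a short proof of the sharp growth of point evaluations.

## 1. Introduction

### Definitions

Let $\ell_1<\ell_2<\cdots$ be the primes; the letter $\ell$ always denotes a prime. Substituting $z_j=\ell_j^{-s}$ turns a Dirichlet polynomial $f(s)=\sum a_nn^{-s}$ into a polynomial $F(z_1,\dots,z_d)$. Put
$$\|f\|_p=\|F\|_{L^p(\mathbb T^d)},\qquad T_\sigma f(s)=f(s+\sigma),$$
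with normalized measure on the torus. The translation $T_\sigma$ replaces $z_j$ by $\ell_j^{-\sigma}z_j$. For $\sigma\ge0$ it does not increase $\|\cdot\|_p$, since integral means increase with the radius.

For a probability measure $\mu$ on $(0,\infty)$ with $0$ in its support, put
$$\|f\|_{\mathcal A^p_\mu}^p=\int_0^\infty\|T_\sigma f\|_p^p\,d\mu(\sigma).$$
The spaces $\mathcal H^p$ and $\mathcal A^p_\mu$ are the completions of the Dirichlet polynomials in these two norms. The standard weights are
$$d\mu_\alpha=\frac{2^{\alpha+1}}{\Gamma(\alpha+1)}\sigma^\alpha e^{-2\sigma}\,d\sigma\qquad(\alpha>-1),$$
and they satisfy
$$\int_0^\infty e^{-\lambda\sigma}\,d\mu_\alpha(\sigma)=(1+\lambda/2)^{-1-\alpha}\qquad(\lambda\ge0).\tag{1}$$
We write $\mathcal A^p_\alpha$ for $\mathcal A^p_{\mu_\alpha}$, and $\mathcal A^p$ for $\mathcal A^p_0$.

### The theorem and its known proofs

On the unit disc, $H^2$ embeds in the Bergman space of exponent $4$. The central finding of [BL] is that the spaces $\mathcal A^p$ allow no such gain.

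**Theorem A** ([BL, Theorem 8]). *The identity from $\mathcal H^2$ to $\mathcal A^p$ is unbounded for every $p>2$. The identity from $\mathcal H^2$ to $\mathcal A^2$ is compact.*

The proof of unboundedness in [BL] tests the embedding on translates of $\zeta^m$. It has four steps:

1. a closed formula for $\sum_k\binom{n+k}{n}^2z^k$;
2. an Euler product analysis giving $\sum_n d_m(n)^2n^{-2\sigma}\sim\gamma_m(2\sigma-1)^{-m^2}$, where $d_m$ is the $m$-fold divisor function;
3. a reduction to the exponents $p=2(m+1)/m$;
4. an integration of the asymptotic formula.

Gómez-Cabello, Lefèvre and Queffélec [GLQ, §4] showed, for $1\le p,q<\infty$, that $\mathcal H^q$ embeds in $\mathcal A^p_\alpha$ only if $p\le q$. They also use $\zeta^m$, reduce to rational exponents, and quote step 2 from [BL].

Chen, Guo and Wang [CGW, Theorem 1.6] classified the inclusions between mixed norm spaces with the weights $\mu_\alpha$. I have not examined their necessity argument, so the comparison of proofs here is with [BL] and [GLQ].

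### What is new

**The main contribution is the proof of Theorem A in §2.** It uses none of the four steps above and treats every real $p>2$ directly. Its only input is the strict form of Hölder's inequality. The one fact it needs about primes is proved in two lines.

Amplifying a fixed gain by multiplying independent copies is the familiar tensor power trick; see [OS] for its use on the polydisc, and [DP] for the comparison of norms of Dirichlet polynomials. The observation here is that for $1+z$ the loss under translation is controlled by a one-line identity. After integration that loss is polynomial, while the gain is exponential.

The remaining sections are supplements and are not needed for Theorem A. In §3 we prove the following result, which I have not found in the literature.

**Theorem B.** *Let $M(\sigma)=\mu((0,\sigma])$ and*
$$\kappa=\liminf_{\sigma\to0^+}\ \sigma\log\log\frac1{M(\sigma)}\in[0,\infty].$$
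*Let $1\le p,q<\infty$. The identity from $\mathcal H^q$ to $\mathcal A^p_\mu$ is unbounded if $p>qe^{2\kappa}$. It is compact if $p<qe^{2\kappa}$ or $p\le q$.*

In §4 we give a short proof of the sharp estimate for point evaluations on $\mathcal A^p_\alpha$. In §5 we record the contrasting results for the second Bergman scale of [BL].

## 2. Proof of Theorem A

**Unboundedness.** Let $p>2$ and write $m_t=\|1+z\|_{L^t(\mathbb T)}$. Since $|1+z|$ is not constant on $\mathbb T$, Hölder's inequality is strict, so $m_p>m_2$. Take
$$f_k(s)=\prod_{j=1}^k(1+\ell_j^{-s}),\qquad N_k=\ell_1\cdots\ell_k.$$
The factors depend on different variables, so $\|f_k\|_2=m_2^k$. For $|z|=1$ and $r>0$,
$$|1+rz|^2=(1-r)^2+r|1+z|^2\ \ge\ r|1+z|^2 .$$
Applying this to each factor, with $r=\ell_j^{-\sigma}$, gives
$$\|T_\sigma f_k\|_p\ \ge\ N_k^{-\sigma/2}\,m_p^k.\tag{2}$$
Raise (2) to the power $p$ and integrate against $2e^{-2\sigma}d\sigma$:
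$$\frac{\|f_k\|^p_{\mathcal A^p}}{\|f_k\|_2^p}\ \ge\ \frac{(m_p/m_2)^{kp}}{1+\frac p4\log N_k}.$$
The numerator grows exponentially in $k$, while $\log N_k\le 2k^2$. So the ratio tends to infinity.

The bound on $N_k$ follows from Erdős's counting argument. Every positive integer $n\le\ell_k$ has the form $ab^2$ with $a\mid N_k$ and $b\le\sqrt{\ell_k}$. Hence $\ell_k\le2^k\sqrt{\ell_k}$, that is, $\ell_k\le4^k$.

**Compactness.** As in [BL], Parseval's identity gives
$$\Big\|\sum a_nn^{-s}\Big\|^2_{\mathcal A^2}=\sum\frac{|a_n|^2}{1+\log n}.$$
So the identity $\mathcal H^2\to\mathcal A^2$ is within $(1+\log N)^{-1/2}$, in operator norm, of the finite rank map that keeps the first $N$ terms. It is therefore compact. ∎

**Other exponents and weights.** The exponent $2$ played no role in the first part. For $0<q<p<\infty$, $0<v<\infty$ and $\alpha>-1$, formulas (1) and (2) give
$$\frac1{\|f_k\|_q^v}\int_0^\infty\|T_\sigma f_k\|_p^v\,d\mu_\alpha(\sigma)\ \ge\ \frac{(m_p/m_q)^{kv}}{(1+vk^2/2)^{1+\alpha}}\longrightarrow\infty .$$
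The case $v=p$ is the non-embedding theorem of [GLQ]. Any $L^w(\mu_\beta)$ mean of $\sigma\mapsto\|T_\sigma f_k\|_q$ is at most $\|f_k\|_q$. So the same display proves the assertion in [CGW, Theorem 1.6] that an embedding between mixed norm spaces cannot raise the Hardy exponent.

## 3. Arbitrary weights: proof of Theorem B

This section uses two classical results.

* **Chebyshev's bound.** The number of primes up to $x$ satisfies $\pi(x)\ge c_0x/\log x$ for $x\ge2$, with an absolute constant $c_0>0$.
* **Weissler's inequality** [W]. If $1\le q<p<\infty$ and $0\le r\le\sqrt{q/p}$, then $\|h(r\,\cdot)\|_{L^p(\mathbb T)}\le\|h\|_{L^q(\mathbb T)}$ for every polynomial $h(z)$.

### Unboundedness

Suppose $p>qe^{2\kappa}$. Choose $\kappa<b'<b$ such that $r=e^{-b}$ satisfies $pr^2>q$. For $0\le a<1$, Parseval's identity applied to $(1+az)^{t/2}$ gives
$$\|1+az\|^t_{L^t(\mathbb T)}=\sum_{n\ge0}\binom{t/2}{n}^2a^{2n}.$$
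Thus $\|1+az\|_{L^t}$ increases with $a$ and equals $1+ta^2/4+O(a^4)$. Since $pr^2>q$, we can fix a small $a>0$ with
$$\rho=\frac{\|1+arz\|_{L^p}}{\|1+az\|_{L^q}}>1 .$$

Given $\sigma>0$, let $x=e^{b/\sigma}$ and $g(s)=\prod_{\ell\le x}(1+a\ell^{-s})$. For $\ell\le x$ and $0<\tau\le\sigma$ we have $\ell^{-\tau}\ge r$. Hence $\|T_\tau g\|_p\ge\rho^{\pi(x)}\|g\|_q$, and
$$\frac{\|g\|^p_{\mathcal A^p_\mu}}{\|g\|_q^p}\ \ge\ M(\sigma)\,\rho^{\,p\,\pi(x)}.$$
Along some sequence $\sigma\to0$ we have $\log M(\sigma)\ge-e^{b'/\sigma}$. On the other hand, $\pi(x)\ge(c_0\sigma/b)\,e^{b/\sigma}$. Since $b>b'$, the right side tends to infinity along that sequence.

### Compactness

We use a standard tensorization argument, applied to Dirichlet series in [B] and [H].

**Lemma.** *Let $1\le q\le p<\infty$, and let $\nu_1,\dots,\nu_d$ be probability measures on $\overline{\mathbb D}$. Suppose that $\|h\|_{L^p(\nu_j)}\le C_j\|h\|_{L^q(\mathbb T)}$ for every polynomial $h(z)$. Then every polynomial $F(z_1,\dots,z_d)$ satisfies*
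$$\|F\|_{L^p(\nu_1\times\cdots\times\nu_d)}\le C_1\cdots C_d\,\|F\|_{L^q(\mathbb T^d)}.$$

*Proof.* Let $\nu'=\nu_1\times\cdots\times\nu_{d-1}$. The hypothesis in the last variable, followed by Minkowski's integral inequality, gives
$$\|F\|_{L^p(\nu'\times\nu_d)}\le C_d\big\|\,\|F\|_{L^q(\mathbb T)}\big\|_{L^p(\nu')}\le C_d\big\|\,\|F\|_{L^p(\nu')}\big\|_{L^q(\mathbb T)}.$$
Apply induction on $d$ to the inner norm. ∎

*Step 1: a bound for translations.* Let $q<p$ and $c=\frac12\log(p/q)$. Apply the lemma with $\nu_j$ uniform on the circle of radius $\ell_j^{-\sigma}$.

If $\ell_j\ge e^{c/\sigma}$, Weissler's inequality allows $C_j=1$. For the remaining primes we may take $C_j=(1-2^{-\sigma})^{-1}$, because every coefficient of $h$ has modulus at most $\|h\|_{L^q}$. Therefore
$$\|T_\sigma f\|_p\le B(\sigma)\|f\|_q,\qquad B(\sigma)=(1-2^{-\sigma})^{-e^{c/\sigma}}.\tag{3}$$
This is a quantitative form of a theorem of Bayart [B]. For $p\le q$, the inequality holds with $B=1$.

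*Step 2: $B\in L^p(\mu)$.* This is trivial if $p\le q$. If $q<p<qe^{2\kappa}$, choose $b$ with $c<b<\kappa$. Then $M(1/n)\le\exp(-e^{bn})$ for all large $n$. The function $B$ is decreasing, and $1-2^{-\sigma}\ge\sigma/2$ on $[0,1]$. So for large $n$,
$$\int_{(1/(n+1),\,1/n]}B^p\,d\mu\ \le\ \exp\Big(p\,e^{c(n+1)}\log(2n+2)-e^{bn}\Big).$$
These bounds are summable, and $B$ is bounded away from the origin. Hence $B\in L^p(\mu)$, and the identity $\mathcal H^q\to\mathcal A^p_\mu$ is bounded.

*Step 3: compactness.* For $\sigma>0$, factor $T_\sigma$ as three copies of $T_{\sigma/3}$:
$$\mathcal H^q\to\mathcal H^2\to\mathcal H^2\to\mathcal H^p .$$
The outer maps are bounded by Step 1. The middle map is diagonal with entries $n^{-\sigma/3}\to0$. So $T_\sigma:\mathcal H^q\to\mathcal H^p$ is compact.

Let $(g_n)$ be Dirichlet polynomials with $\|g_n\|_q\le1$. Pass to a diagonal subsequence for which $(T_{1/m}g_n)_n$ is Cauchy in $\mathcal H^p$ for every $m$. Translations are contractions, so $(T_\sigma g_n)_n$ is then Cauchy for every $\sigma>0$. Since $\|T_\sigma(g_n-g_{n'})\|_p\le2B(\sigma)$, dominated convergence shows that $(g_n)$ is Cauchy in $\mathcal A^p_\mu$. By density of the polynomials, the identity is compact. ∎

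The standard weights have $\kappa=0$. Every $\kappa\in(0,\infty)$ occurs, for example with $M(\sigma)=\exp(1-e^{\kappa/\sigma})$. The critical exponent $2q$ of the unit disc corresponds to $\kappa=\frac12\log2$. For $0<\kappa<\infty$, Theorem B makes no claim at the endpoint $p=qe^{2\kappa}$.

## 4. Point evaluations

Write $\mathrm{ev}_s f=f(s)$. Implied constants in this section depend only on $p$ and $\alpha$.

**Theorem C.** *Let $1\le p<\infty$, $\alpha>-1$ and $\operatorname{Re}s=\sigma=\frac12+\varepsilon$ with $\varepsilon>0$. Then*
$$\|\mathrm{ev}_s\|^p_{(\mathcal A^p_\alpha)^*}\asymp(1+1/\varepsilon)^{2+\alpha}.$$

The upper bound is [BL, Corollary 1]. Our proof of it is a small variation on [BL] and [CGW, Lemma 2.1]. The lower bound was proved in part in [BL]. In full it is the main theorem of [GLQ], obtained there through Riemann–Liouville operators. We replace that argument by one test function.

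*Upper bound.* The classical inequality $|h(w)|^p\le(1-|w|^2)^{-1}\|h\|^p_{L^p(\mathbb T)}$, applied in each variable, gives the estimate $|f(s)|^p\le\zeta(2\sigma)\|f\|_p^p$ of [CG] and [B].

Let $\Delta(\sigma)$ be the norm of $\mathrm{ev}_s$ on $\mathcal H^p$. It depends only on $\sigma$, because vertical translations are rotations of the torus. For $0<\tau<\varepsilon$ we have $|f(s)|^p\Delta(\sigma-\tau)^{-p}\le\|T_\tau f\|_p^p$. Integrating gives, for any $\mu$,
$$\|\mathrm{ev}_s\|^{-p}_{(\mathcal A^p_\mu)^*}\ \ge\ \int_{(0,\varepsilon)}\Delta(\sigma-\tau)^{-p}\,d\mu(\tau).\tag{4}$$
For $\tau\le\varepsilon/2$ we have $\Delta(\sigma-\tau)^p\le\zeta(1+\varepsilon)\le1+1/\varepsilon$. Also $\mu_\alpha((0,\varepsilon/2])\gtrsim(1+1/\varepsilon)^{-1-\alpha}$. Inserting these in (4) proves the upper bound.

*Lower bound.* We may take $s=\sigma$. The constant function $1$ suffices unless $\varepsilon$ is small. For small $\varepsilon$, put $x=e^{1/\varepsilon}$ and
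$$E(w)=\prod_{\ell\le x}(1-\ell^{-\sigma-w})^{-2/p},\qquad G(w)=\sum_{x<\ell\le x^2}\ell^{-1/2-w}.$$
The Dirichlet coefficients of $EG$ are absolutely summable, so its partial sums converge in all the norms involved. Let
$$Z=\prod_{\ell\le x}(1-\ell^{-2\sigma})^{-1}\ \ge\ \sum_{n\le x}n^{-1-2\varepsilon}\ \ge\ e^{-2}/\varepsilon .$$
Then $E(\sigma)^p=Z^2$ and $\|T_\tau E\|_p^p\le\|E\|_p^p=Z$.

By Mertens' theorem, $S=\sum_{x<\ell\le x^2}1/\ell$ tends to $\log2$ as $\varepsilon\to0$. Hence $G(\sigma)\ge e^{-2}S\gtrsim1$. Khinchine's inequality, $\|\sum c_jz_j\|_{L^p}\le C_p(\sum|c_j|^2)^{1/2}$, gives
$$\|T_\tau G\|_p\le C_p\,x^{-\tau}S^{1/2}\lesssim e^{-\tau/\varepsilon}.$$
The functions $E$ and $G$ depend on disjoint sets of variables, so (1) yields
$$\|EG\|^p_{\mathcal A^p_\alpha}\lesssim Z\int_0^\infty e^{-p\tau/\varepsilon}\,d\mu_\alpha(\tau)\lesssim Z\varepsilon^{1+\alpha}.$$
Therefore $\|\mathrm{ev}_\sigma\|^p\gtrsim Z^2/(Z\varepsilon^{1+\alpha})\gtrsim\varepsilon^{-2-\alpha}$. ∎

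Inequality (4) also contains the general estimate [BL, Theorem 1], namely
$$\|\mathrm{ev}_s\|\le\frac{\|\Delta(\sigma-\cdot)\|_{L^{p'}(I,\mu)}}{\mu(I)}\qquad\text{for } I=(0,\varepsilon-\eta],\ 0<\eta<\varepsilon,$$
where $p'$ is the conjugate exponent. To see this, apply Hölder's inequality to $1=\Delta\cdot\Delta^{-1}$ on $I$.

The proof of (4) applies unchanged to the subspaces with $a_1=0$. There, for $\sigma\ge3$ and $\tau\le1$, we have $\Delta(\sigma-\tau)\le\sum_{n\ge2}n^{1-\sigma}=O(2^{-\sigma})$. Together with Theorem C, this gives $\|\mathrm{ev}_s\|^p\lesssim\varepsilon^{-2-\alpha}$ on that subspace for all $\varepsilon>0$, which is the second part of [BL, Corollary 1].

## 5. The contrasting scale $\mathcal B^p$

The second Bergman norm of [BL] is $\|f\|_{\mathcal B^p}=\|F\|_{L^p(\mathbb D^d)}$, with normalized area measure and $1\le p<\infty$. For completeness we recall why it behaves differently. The first two arguments are standard and are not claimed as new.

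* **$\mathcal H^p$ embeds in $\mathcal B^{2p}$ with norm one.** Apply the lemma of §3 to Carleman's inequality $\|h\|_{L^{2p}(\mathbb D)}\le\|h\|_{L^p(\mathbb T)}$ (see [V]). Constants give equality. This is the proof in [H] and [BL].

* **The norm of $\mathrm{ev}_s$ on $\mathcal B^p$ is $\zeta(2\operatorname{Re}s)^{2/p}$ for $\operatorname{Re}s>\frac12$.** Apply the classical inequality $|h(w)|^p\le(1-|w|^2)^{-2}\|h\|^p_{L^p(\mathbb D)}$ in each variable. Equality holds for $h(z)=(1-\bar wz)^{-4/p}$, so finite products of these functions give sharpness.

* **The identity $\mathcal H^p\to\mathcal B^p$ is not strictly singular, and hence not compact.** The modulus of a uniform point of $\mathbb D$ has mean $2/3$. If $F=\sum c_jz_j$, averaging over the moduli and applying Jensen's inequality gives $\|f\|_{\mathcal B^p}\ge\frac23\|f\|_p$. So the identity is bounded below on the closed span of the functions $\ell^{-s}$.
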